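\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}{\normalfont\itshape}{\thesubsection.\enspace}{1pt}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\par\nobreak}
\title{A Short Proof of the Momentum Criterion for Blow-Up\\
in the Degasperis--Procesi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hrule

\begin{abstract}
The Degasperis--Procesi equation is a shallow-water model with both
global solutions and breaking waves. Luo, Ye, and Yin \cite{LYY}
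recently showed that, for data in $H^s(\R)$ with $s>5/2$, the initial
momentum $m_0=u_0-u_0''$ decides between the two:
$$T^*<\infty
\quad\Longleftrightarrow\quad
\exists\,a<b:\quad m_0(a)>0>m_0(b).$$
We give a short proof of their theorem. By following three
characteristics, we show that in a global solution positive momentum
escapes to the right and negative momentum to the left. Since
characteristics cannot cross, the sign pattern above forces blow-up.
The argument needs no pointwise blow-up criterion, no time-uniform
bound on the solution, and no decay at spatial infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The equation and previous results}

This paper concerns the lifespan of solutions of the
Degasperis--Procesi (DP) equation
\begin{equation}\label{eq:dp-local}
\begin{cases}
u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},&t>0,\ x\in\R,\\
u(0,x)=u_0(x),&x\in\R.
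\end{cases}
\end{equation}
As usual, solutions are defined through the nonlocal form
\begin{equation}\label{eq:dp}
u_t+uu_x=-\Pi_x,\qquad \Pi=\frac32\,p*u^2,\qquad p(x)=\frac12e^{-|x|},
\end{equation}
in which $\Pi-\Pi_{xx}=\frac32u^2$. When $u$ is $C^2$ in $x$, applying
$1-\partial_x^2$ gives the distributional identity
\begin{equation}\label{eq:momentum}
m_t+(um)_x=-2u_xm,\qquad m=u-u_{xx},
\end{equation}
for the momentum $m$. We write $T^*$ for the lifespan of the maximal
strong solution (see Lemma~\ref{lem:local}) and $q$ for the
characteristic flow,
\begin{equation}\label{eq:flow}
q_t(t,\xi)=u(t,q(t,\xi)),\qquad q(0,\xi)=\xi.
\end{equation}
The equation was found in \cite{DP}, shown to be integrable in
\cite{DHH}, and justified as a water-wave model in \cite{CL}.

For the related Camassa--Holm (CH) equation, McKean
\cite{McKean1998,McKean2004} proved that a solution breaks down exactly
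when some positive momentum starts to the left of some negative
momentum. Jiang, Ni, and Zhou \cite{JNZ} gave a direct proof, and
Preston \cite{Preston} obtained analogues for the $\mu$CH and $\mu$DP
equations.

For the DP equation, the local theory is due to Yin \cite{Yin}. Liu and
Yin \cite{LiuYin} settled the case in which $m_0$ changes sign at most
once: the solution blows up if the change is from positive to negative,
and is global otherwise. The general case was resolved by Luo, Ye, and
Yin \cite{LYY}, whose proof is the only one we know of. Momentum
criteria have since been obtained for the CH equation with
nonintegrable momentum \cite{LYY-CH} or with linear dispersion
\cite{LLY-CH}, and for the Novikov equation \cite{LLY-N}.

\subsection{Main results}

Our purpose is to give a simpler proof of the following statement,
which is \cite[Theorem~1.1]{LYY}.

\begin{theorem}[Luo--Ye--Yin]\label{thm:main}
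Let $u_0\in H^s(\R)$ with $s>5/2$, let $m_0=u_0-u_0''$, and let $u$ be
the maximal strong solution of \eqref{eq:dp}. Then
\begin{equation}\label{eq:iff}
T^*<\infty
\quad\Longleftrightarrow\quad
\exists\,a<b:\quad m_0(a)>0>m_0(b).
\end{equation}
In other words, $T^*=\infty$ exactly when $m_0\ge0$ on $\R$, or
$m_0\le0$ on $\R$, or
\begin{equation}\label{eq:ordered}
m_0\le0\ \text{ on }(-\infty,x_*],\qquad
m_0\ge0\ \text{ on }[x_*,\infty)
\end{equation}
for some $x_*\in\R$. Whenever $T^*<\infty$,
\begin{equation}\label{eq:breaking}
\sup_{0\le t<T^*}\|u(t)\|_\infty<\infty,\qquad
\lim_{t\uparrow T^*}\inf_{x\in\R}u_x(t,x)=-\infty.
\end{equation}
\end{theorem}

The difficult implication in \eqref{eq:iff} is from right to left. We
deduce it from the next theorem, in which $C_b^k$ denotes the $C^k$
functions on $\R$ whose derivatives of order $0,\dots,k$ are bounded.

\begin{theorem}[Escape of momentum]\label{thm:escape}
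Let $u\in C([0,\infty);C_b^2)\cap C^1([0,\infty);C_b^1)$ solve
\eqref{eq:dp}. For every $c\in\R$,
\begin{align}
m_0(c)>0&\quad\Longrightarrow\quad
\int_0^\infty e^{-q(t,c)}\dd t<\infty,\label{eq:right}\\
m_0(c)<0&\quad\Longrightarrow\quad
\int_0^\infty e^{q(t,c)}\dd t<\infty.\label{eq:left}
\end{align}
Consequently, there is no pair $a<b$ with $m_0(a)>0>m_0(b)$.
\end{theorem}

\begin{remark}[Periodic solutions]
Theorem~\ref{thm:escape} assumes no decay in $x$. It therefore also
shows that the initial momentum of a global, spatially periodic
solution in this class cannot change sign.
\end{remark}

\begin{remark}[The pointwise criterion]
The proof in \cite{LYY} relies on a separate theorem of that paper: for
$s>3/2$, the inequality $u_0'(x_0)<-|u_0(x_0)|$ at one point implies
blow-up. We do not use that theorem. For $s>5/2$ it follows from
Theorem~\ref{thm:main} and \eqref{eq:slope} below. Its range
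$3/2<s\le5/2$ lies outside Theorem~\ref{thm:main} and is not treated
here.
\end{remark}

\subsection{Motivation and strategy}

The argument of \cite{LYY} first proves the pointwise criterion by
differentiating a spatial maximum, and deduces time-uniform bounds on
$u$ and $u_x$ for global solutions. It then bounds the lengths of
transported intervals from above and below, and analyzes the signs of
two smoothed quantities $\mathcal A$ and $\mathcal B$ on these
intervals.

We avoid these estimates by using one more monotone quantity. Set
\begin{equation}\label{eq:PSF}
P=\int_{-\infty}^xe^{y}m(t,y)\dd y,\qquad
S=\int_{-\infty}^xe^{2y}m(t,y)\dd y,\qquad
F=P-e^{-x}S.
\end{equation}
With $D=\partial_t+u\partial_x$, one finds
\[
DS=P^2,\qquad DF\ge\tfrac12e^{-x}F^2 .
\]
Suppose that $m_0>0$ on $[a,c]$ and that the integral in
\eqref{eq:right} diverges, and take $b\in(a,c)$. The Riccati inequality
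makes $F$ increase to $0$ along the characteristics from $b$ and $c$.
Because $S$ is nondecreasing along characteristics, a single use of
H\"older's inequality then forces $P$ to stay quantitatively negative
at the label $b$. As a result, the positive ratio
\[
R(t)=\frac{e^{-q(t,b)}-e^{-q(t,c)}}{e^{-q(t,a)}-e^{-q(t,b)}}
\]
decreases at least at a fixed rate for all time, which is absurd.

Several ingredients come from earlier work. Following exponentially
weighted integrals of $m$ along characteristics goes back to McKean
\cite{McKean1998}. The function $F$ is $e^x\mathcal A$ in the notation
of \cite{LYY}, and its Riccati inequality is contained in
\cite[Lemma~2.8]{LYY}; we derive it here from the identity for $S$.
The quantity $\mathcal A$ occurs earlier in the stability analysis of
Lin and Liu \cite{LinLiu} and in a blow-up criterion of Zheng quoted in
\cite[Section~1.1]{LYY}. The identity for $S$ is the integrated form of
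a local conservation law, which reflects the fact that $e^{2x}$ lies in
the kernel of the Hamiltonian operator
$\partial_x(1-\partial_x^2)(4-\partial_x^2)$ of \cite{DHH}. From the
proof of \cite[Lemma~4.2]{LYY} we take the idea of applying a weighted
H\"older inequality to the invariant $\int m^{1/3}\dd x$. A ratio of
transported lengths, measured in $x$, also appears there. What we add
is the use of $S$ to fix the sign of $P$, the closed inequality for
$R$, and the conclusion through \eqref{eq:right}--\eqref{eq:left}.

\medskip
\noindent There are two further sections.

\noindent\textbf{Section~\ref{sec:prelim}.}
We quote the local theory and the conservation of energy, which are the
only results used without proof, and derive the identities we need.

\noindent\textbf{Section~\ref{sec:proof}.}
We prove Theorem~\ref{thm:escape} and then Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

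\subsection{Local theory and conserved energy}

\begin{lemma}[{\cite[Theorems~2.2, 2.3 and~3.1]{Yin}}]\label{lem:local}
For $u_0\in H^s(\R)$, $s>3/2$, equation \eqref{eq:dp} has a unique
maximal strong solution
$u\in C([0,T^*);H^s(\R))\cap C^1([0,T^*);H^{s-1}(\R))$ with $u(0)=u_0$.
If $T^*<\infty$, then
\begin{equation}\label{eq:continuation}
\liminf_{t\uparrow T^*}\inf_{x\in\R}u_x(t,x)=-\infty.
\end{equation}
\end{lemma}

\begin{lemma}[{\cite[Lemma~3.1]{LiuYin}}]\label{lem:energy}
This solution conserves
$\int_\R u\,(1-\partial_x^2)(4-\partial_x^2)^{-1}u\dd x$. In
particular, $\|u(t)\|_2^2\le4\|u_0\|_2^2$ for $0\le t<T^*$.
\end{lemma}

For $s>5/2$, Sobolev embedding gives
\begin{equation}\label{eq:class}
u\in C([0,T^*);C_b^2)\cap C^1([0,T^*);C_b^1).
\end{equation}
In the remainder of this section, $u$ is any solution of \eqref{eq:dp}
satisfying \eqref{eq:class}.

\subsection{One-sided auxiliary quantities}

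Since $\partial_x[e^{\pm x}(u\mp u_x)]=\pm e^{\pm x}m$ and $u,u_x$ are
bounded in $x$,
\begin{equation}\label{eq:one-sided}
u-u_x=\int_{-\infty}^xe^{y-x}m\dd y=e^{-x}P,\qquad
u+u_x=\int_x^\infty e^{x-y}m\dd y.
\end{equation}

\begin{lemma}[Evolution of $S$ and $F$]\label{lem:SF}
The functions $P,S,F$ in \eqref{eq:PSF} are $C^1$ in $(t,x)$, and
\begin{equation}\label{eq:SF}
DS=P^2,\qquad DF\ge\tfrac12e^{-x}F^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $P=e^x(u-u_x)$ and, after integration by parts,
$S=e^xP-\int_{-\infty}^xe^yP\dd y$. By \eqref{eq:class}, the functions
$P,S,F$ are therefore $C^1$. Together with their first derivatives,
they are $O(e^x)$, $O(e^{2x})$, $O(e^x)$ respectively, locally
uniformly in $t$. In particular, all terms in \eqref{eq:SF} are
continuous and tend to $0$ as $x\to-\infty$, so it suffices to compare
their distributional $x$-derivatives.

By \eqref{eq:momentum},
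\[
\partial_x(DS)=(e^{2x}m)_t+(e^{2x}um)_x
=2e^{2x}(u-u_x)m=\partial_x(P^2),
\]
which proves the identity. Next, \eqref{eq:PSF} gives $F_x=e^{-x}S$ and
$P=F+F_x$. Hence
\[
\partial_x(DF)=D(e^{-x}S)+u_xe^{-x}S
=e^{-x}\bigl[P^2-(u-u_x)S\bigr]
=e^{-x}PF=e^{-x}(F^2+FF_x).
\]
Thus $\partial_x\bigl(DF-\frac12e^{-x}F^2\bigr)=\frac32e^{-x}F^2\ge0$,
which proves the inequality.
\end{proof}

\subsection{Characteristic and momentum identities}

By \eqref{eq:class} and standard ODE theory, each $q(t,\cdot)$ is an
increasing $C^1$ diffeomorphism of $\R$, with
\begin{equation}\label{eq:jacobian}
q_\xi(t,\xi)=\exp\int_0^tu_x(\tau,q(\tau,\xi))\dd\tau.
\end{equation}
The next identity is classical for smoother data
\cite[Lemma~2.4]{LiuYin}. We include a proof at the present regularity.

\begin{lemma}[Momentum transport]\label{lem:transport}
For $0\le t<T^*$ and $\xi\in\R$,
\begin{equation}\label{eq:transport}
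m(t,q(t,\xi))\,q_\xi(t,\xi)^3=m_0(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=\partial_\xi[S(t,q)]=e^{2q}m(t,q)q_\xi$, so that
$\partial_\xi[P(t,q)^2]=2(u-u_x)(t,q)\,\sigma$. Differentiating
$S(t,q)=S(0,\xi)+\int_0^tP(\tau,q)^2\dd\tau$ in $\xi$ shows that
$\sigma_t=2(u-u_x)(t,q)\,\sigma$. By \eqref{eq:flow} and
\eqref{eq:jacobian}, the solution of this equation with initial value
$e^{2\xi}m_0(\xi)$ is $\sigma=e^{2q}q_\xi^{-2}m_0(\xi)$.
\end{proof}

\section{The momentum characterization of blow-up}\label{sec:proof}

\subsection{Local sign analysis}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Let $m_0(c)>0$, and choose $a<b<c$ with $m_0>0$ on $[a,c]$. For
$j\in\{a,b,c\}$, write $Q_j(t)=q(t,j)$ and $z_j=e^{-Q_j}$, and let
$P_j,S_j,F_j$ be the values of $P,S,F$ at $(t,Q_j(t))$. Then
$z_a>z_b>z_c>0$, and $m>0$ on $[Q_a,Q_c]$ by \eqref{eq:transport}. Set
\[
\ell(t)=z_b-z_c,\qquad
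R(t)=\frac{z_b-z_c}{z_a-z_b},\qquad
k=\frac14\left(\int_b^cm_0^{1/3}\dd\xi\right)^3 ,
\]
all of which are positive. To prove \eqref{eq:right}, we derive a
contradiction from the assumption
\begin{equation}\label{eq:assume}
\int_0^\infty z_c\dd t=\infty.
\end{equation}

\proofstep{Step 1. $F_b$ and $F_c$ increase to zero.}
Let $j\in\{b,c\}$. By \eqref{eq:SF},
$F_j'\ge\frac12z_jF_j^2\ge\frac12z_cF_j^2$, so $F_j$ is nondecreasing
and has a limit in $(-\infty,\infty]$. If this limit were nonzero, then
$1/F_j$ would be defined and bounded for large $t$, with
$(1/F_j)'\le-\frac12z_c$. This is incompatible with \eqref{eq:assume}.
Hence
\begin{equation}\label{eq:F-limit}
F_b,F_c\le0\quad(t\ge0),\qquad F_b,F_c\to0\quad(t\to\infty).
\end{equation}

\proofstep{Step 2. A negative upper bound for $P_b$.}
By \eqref{eq:PSF}, $F=\int_{-\infty}^x(e^{-y}-e^{-x})e^{2y}m\dd y$.
Splitting the integral for $F_c$ at $Q_b$ gives
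\[
F_c=F_b+\ell S_b+\int_{Q_b}^{Q_c}\omega m\dd y,\qquad
\omega=(e^{-y}-z_c)e^{2y}.
\]
The substitution $z=e^{-y}$ yields
$\int_{Q_b}^{Q_c}\omega^{-1/2}\dd y
=\int_{z_c}^{z_b}(z-z_c)^{-1/2}\dd z=2\sqrt\ell$.
By \eqref{eq:transport} and H\"older's inequality,
\[
4k=\left(\int_{Q_b}^{Q_c}m^{1/3}\dd y\right)^3
\le\left(\int_{Q_b}^{Q_c}\omega^{-1/2}\dd y\right)^2
\int_{Q_b}^{Q_c}\omega m\dd y
=4\ell\int_{Q_b}^{Q_c}\omega m\dd y.
\]
Therefore
\begin{equation}\label{eq:key}
F_c-F_b\ge\ell S_b+\frac k\ell\qquad(t\ge0).
\end{equation}
Now $S_b$ is nondecreasing by \eqref{eq:SF}. If $S_b(t_0)>0$ for some
$t_0$, then \eqref{eq:key} and the arithmetic--geometric mean
inequality give $F_c-F_b\ge2\sqrt{kS_b(t_0)}$ for all $t\ge t_0$,
contrary to \eqref{eq:F-limit}. Thus $S_b\le0$ at all times. Using
$z_b>\ell$, then \eqref{eq:key}, and then $F_c\le0$, we obtain
\begin{equation}\label{eq:P-negative}
P_b=F_b+z_bS_b\le F_b+\ell S_b\le F_c-\frac k\ell\le-\frac k\ell
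\qquad(t\ge0).
\end{equation}

\proofstep{Step 3. Decay of the ratio $R$.}
We have $z_j'=-(e^{-x}u)(t,Q_j)$ by \eqref{eq:flow}, and
$(e^{-x}u)_x=-e^{-2x}P$ by \eqref{eq:one-sided}. Since $P_x=e^xm>0$ on
$[Q_a,Q_c]$, it follows that
\[
\begin{aligned}
(z_a-z_b)'&=-\int_{Q_a}^{Q_b}e^{-2x}P\dd x
\ge-\tfrac12P_b\,(z_a^2-z_b^2),\\
(z_b-z_c)'&=-\int_{Q_b}^{Q_c}e^{-2x}P\dd x
\le-\tfrac12P_b\,(z_b^2-z_c^2).
\end{aligned}
\]
Subtracting the logarithmic derivatives gives
$R'/R\le\frac12P_b(z_a-z_c)$. As $R\,(z_a-z_c)=\ell\,(1+R)$, the bound
\eqref{eq:P-negative} yields
\[
R'\le\tfrac12\ell P_b\,(1+R)\le-\frac k2\qquad(t\ge0).
\]
This is impossible for a positive function on $[0,\infty)$, and
\eqref{eq:right} is proved.

\proofstep{Step 4. Negative momentum and the order of characteristics.}
The function $-u(t,-x)$ also solves \eqref{eq:dp}. Its initial momentum
is $-m_0(-x)$ and its flow is $-q(t,-\xi)$. Applying \eqref{eq:right}
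to it at the label $-c$ gives \eqref{eq:left}. Finally, any two labels
$a<b$ satisfy
\[
e^{-q(t,a)}+e^{q(t,b)}\ge e^{-q(t,a)}+e^{q(t,a)}\ge2 .
\]
The left side is thus not integrable over $[0,\infty)$, so
\eqref{eq:right} and \eqref{eq:left} exclude $m_0(a)>0>m_0(b)$.
\end{proof}

\subsection{Characterization by momentum signs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m_0(a)>0>m_0(b)$ for some $a<b$, then \eqref{eq:class} and
Theorem~\ref{thm:escape} show that $T^*<\infty$.

For the converse we reproduce the argument of Liu and Yin
\cite{LiuYin}. By \eqref{eq:dp} and Lemma~\ref{lem:energy},
$|Du|=|\Pi_x|\le\frac34\|u(t)\|_2^2\le3\|u_0\|_2^2$. Hence every strong
solution satisfies
\begin{equation}\label{eq:amplitude}
\|u(t)\|_\infty\le\|u_0\|_\infty+3\|u_0\|_2^2\,t\qquad(0\le t<T^*).
\end{equation}
Assume that $m_0$ has no positive value to the left of a negative one.
By \eqref{eq:transport}, the same holds for $m(t,\cdot)$. So, for each
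$x$, either $m(t,\cdot)\le0$ on $(-\infty,x)$ or $m(t,\cdot)\ge0$ on
$(x,\infty)$. By \eqref{eq:one-sided}, $u_x\ge u$ at $(t,x)$ in the
first case and $u_x\ge-u$ in the second. In both cases,
\begin{equation}\label{eq:slope}
u_x(t,x)\ge-|u(t,x)|.
\end{equation}
If $T^*$ were finite, \eqref{eq:amplitude} and \eqref{eq:slope} would
contradict \eqref{eq:continuation}. This proves \eqref{eq:iff}.

Each of the three sign patterns in the theorem clearly excludes a pair
as in \eqref{eq:iff}. Conversely, if there is no such pair and $m_0$
takes both signs, then $x_*=\sup\{x:m_0(x)<0\}$ is finite, and
\eqref{eq:ordered} holds because $m_0$ is continuous.

It remains to prove \eqref{eq:breaking}. Let $T^*<\infty$. Then
$M=\sup_{t<T^*}\|u(t)\|_\infty$ is finite by \eqref{eq:amplitude}.
Differentiating \eqref{eq:dp} in $x$ and using $\Pi\ge0$, we find
\[
Du_x=-u_x^2+\tfrac32u^2-\Pi\le\tfrac32M^2 .
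\]
Integration along characteristics shows that
$\inf_xu_x(t,x)-\frac32M^2t$ is nonincreasing in $t$. The lower limit
in \eqref{eq:continuation} is therefore a limit.
\end{proof}

\end{document}
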